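\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Lcal}{\mathcal L}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Curl}{Curl}

\begin{document}

\title[Pointwise coercivity for relativistic fluids with vacuum]
{Pointwise coercivity and a priori estimates for relativistic fluids
with a physical vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relativistic fluid, physical vacuum, Cauchy invariant, weighted energy}

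\begin{abstract}
We give a short proof of the a priori estimates of Jang, LeFloch, and Masmoudi
for the relativistic Euler equations with a physical vacuum. We use the same
energy, the same number of derivatives, and the same assumption on the weight.
The vorticity is handled by a conservation law and coercivity follows from a
pointwise matrix inequality, so that no elliptic or div--curl estimate is needed.
Two assertions about a correction term in the original statement do not hold with
uniform constants. We give counterexamples and prove corrected forms, which
yield the bound on the full energy.
\end{abstract}

\maketitle

\section{Introduction}

We consider a perfect fluid in Minkowski spacetime, whose density $\rho\ge0$ and
velocity $u$ obey
\begin{equation}\label{euler}
\begin{aligned}
&\del_t(\widetilde\rho-\eps^2p)+\dive(\widetilde\rho\,u)=0,\\
&\del_t(\widetilde\rho\,u)+\dive(\widetilde\rho\,u\otimes u)+\nabla p=0,
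\end{aligned}
\qquad\quad
\widetilde\rho:=\frac{\rho+\eps^2p}{1-\eps^2|u|^2}.
\end{equation}
Here $1/\eps>|u|$ is the speed of light. The gas is polytropic with exponent
$1+1/\alpha$: in terms of the particle density $n$ and the enthalpy
$h=(1+\alpha)n^{1/\alpha}$, one has $p=n^{1+1/\alpha}$ and
$\rho+\eps^2p=n(1+\eps^2h)$. It fills a moving region, and $h$ vanishes like the
distance to the boundary. Under this \emph{physical vacuum} condition the
boundary accelerates, while the system degenerates there and has to be estimated
in weighted norms.

We first recall earlier work. For $\eps=0$, a priori estimates are due to Coutand,
Lindblad, and Shkoller \cite{CLS}, and well-posedness to Coutand and Shkoller
\cite{CS} and Jang and Masmoudi \cite{JM}. For $\eps>0$, Lagrangian a priori
estimates were given by Jang, LeFloch, and Masmoudi \cite{JLM}. They derive the
differentiated equations by induction, control a divergence by the energy method,
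and then recover the gradient from a weighted div--curl estimate and a vorticity
equation with source terms. Had\v zi\'c, Shkoller, and Speck \cite{HSS} treat
$p=\rho^2$ by combining time-differentiated energies with vorticity estimates and
degenerate elliptic estimates. Disconzi, Ifrim, and Tataru \cite{DIT} prove much
more, namely low regularity well-posedness, in an Eulerian scale of spaces; their
energy estimates also rely on degenerate elliptic theory. Global spherically
symmetric solutions are constructed in \cite{DHL}.

Our purpose is to obtain the estimates of \cite[Theorem 3.1]{JLM} from a single
energy identity. A derivative $G$ of the flow map solves a wave equation whose
potential energy contains $\tr(L^2)$, where $L$ is the Eulerian gradient of $G$.
For $\eps=0$ this is the square of the gradient minus the square of the curl,
which is the basis of \cite{JM}. For $\eps>0$ the vorticity controls only a curl
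taken in a velocity-dependent metric and mixed with $\del_tG$. Our main
observation is that neither feature is an obstacle: $\tr(L^2)$ does not depend on
a metric, and the relativistic kinetic energy absorbs the term in $\del_tG$ at
every point, without any smallness. Moreover, the pulled-back vorticity is
constant in time. All nonlinear terms are then estimated by one chain rule and
one commutator formula, both proved below.

The weights, their shift under normal differentiation, and the form of the
potential energy come from \cite{JM}; a spacetime version of the trace form
appears in \cite{HSS}. The Lagrangian system and the identity \eqref{curl} come
from \cite{JLM}. The conservation law is the relativistic form of Cauchy's
invariant. It is classical (see \cite{FV} and \cite[Section IX.10]{CB}), its
Eulerian version is used in \cite{DIT}, and its non-relativistic version is used
for free boundaries in \cite{KTV,DL}.

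The statement in \cite{JLM} needs two corrections, both concerning an auxiliary
term $\Gcal$ in the differential inequalities. They are described after
Theorem~\ref{main}, and neither affects the bound on the energy.

Section~\ref{sec2} contains the algebra of the Lagrangian system. In
Section~\ref{sec3} we state and prove the estimates. Section~\ref{sec4}, which
the proof does not use, shows that the two corrections are necessary.

\section{Lagrangian structure of relativistic fluid flows}\label{sec2}

\subsection{Lagrangian coordinates and notation}

Let $\eta(t,x)$ be the flow map, and set $v=\eta_t$, $A=(D\eta)^{-1}$,
$J=\det D\eta$. Repeated indices are summed, $|L|^2=\tr(L^TL)$,
$v\otimes V=vV^T$, and $\Sk L=L-L^T$. For a scalar $f$ and a vector field $F$,
\[
(\nabla_\eta f)_j=A^k_j\del_kf,\quad D_\eta F=(DF)A,\quad
\dive_\eta F=\tr D_\eta F,\quad \Curl_\eta F=\Sk D_\eta F.
\]
The number of particles per unit Lagrangian volume is a given function
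$w(x)^\alpha$. We put
\begin{gather*}
\Gamma=(1-\eps^2|v|^2)^{-1/2},\qquad q=wJ^{-1/\alpha},\qquad
h=(1+\alpha)\,q\,\Gamma^{-1/\alpha},\\
\lambda=(1+\eps^2h)\Gamma,\qquad \chi=\lambda v,\qquad
S=I+\eps^2\Gamma^2v\otimes v.
\end{gather*}
The matrix $S$ equals $\Gamma^2$ along $v$ and $1$ on $v^\perp$, and
$\del(\Gamma v)=\Gamma S\,\del v$ for any derivative $\del$.

\subsection{The second-order system}

As in \cite[Proposition 2.1]{JLM}, the Lagrangian form of \eqref{euler} is
\begin{equation}\label{system}
Bv_t+wC^k\del_kv+w^{-\alpha}\del_k\big(w^{1+\alpha}P^k\big)=0,
\end{equation}
where $P^k_j=J^{-1/\alpha}A^k_j$ and $B$, $C^k$ are the symmetric matrices
\begin{align*}
B&=\Gamma^{2+1/\alpha}\Big((1+\eps^2h)I
 +\big(1+(1-\tfrac1\alpha)\eps^2h\big)\eps^2\Gamma^2v\otimes v\Big),\\
C^k_{ij}&=-(1+\tfrac1\alpha)\eps^2\Gamma^2J^{-1/\alpha}
 \big(A^k_iv^j+A^k_jv^i\big).
\end{align*}
By Piola's identity $\del_k(JA^k_j)=0$, the last term of \eqref{system} is
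$(1+\alpha)\nabla_\eta q$. We also have
\begin{gather*}
\chi_t=\lambda Sv_t+\eps^2\Gamma h_tv,\qquad
h_t=-\tfrac h\alpha\big(\dive_\eta v+\eps^2\Gamma^2v\cdot v_t\big),\\
\nabla_\eta h=(1+\alpha)\Gamma^{-1/\alpha}\nabla_\eta q
 -\tfrac h\alpha\eps^2\Gamma^2v^i\nabla_\eta v^i .
\end{gather*}
Hence \eqref{system}, divided by $\Gamma^{1/\alpha}$, reads
\begin{equation}\label{momentum}
\Gamma\chi_t+\nabla_\eta h=0.
\end{equation}

We measure the non-degeneracy of a flow by a constant $K$ such that
\begin{equation}\label{K}
|D\eta|\le K,\qquad J\ge K^{-1},\qquad \Gamma\le K,\qquad B\ge K^{-1}I.
\end{equation}
This quantifies the standing assumptions of \cite{JLM}. Indeed, $B\ge I$ whenever
$1+(1-\frac1\alpha)\eps^2h\ge0$. This condition says that sound is not faster
than light, and it always holds if $\alpha\ge1$.

\subsection{Relativistic vorticity and coercivity}

For a vector $V$ and a matrix $L$, define
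\[
R(V,L):=\Sk\big(SL-\eps^2\Gamma^2v\otimes V\big).
\]

\begin{proposition}\label{structure}
Let $\eta$ be a classical solution of \eqref{system} satisfying \eqref{K}. Then
\begin{gather}
\Curl_\eta\chi=\lambda R(v_t,D_\eta v),\label{curl}\\
\omega:=(D\eta)^T(\Curl_\eta\chi)\,D\eta
 \quad\text{is independent of }t.\label{cauchy}
\end{gather}
Moreover, there is $c=c(\alpha,K)>0$ such that, at every point and for all $V,L$,
\begin{equation}\label{coercive}
BV\cdot V+q\tr(L^2)+q|R(V,L)|^2\ge c\,\big(|V|^2+w|L|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
We have $D_\eta\chi=\lambda SD_\eta v+\eps^2\Gamma v\otimes\nabla_\eta h$, and
$\nabla_\eta h=-\Gamma(\lambda v_t+\lambda_tv)$ by \eqref{momentum}. Applying
$\Sk$ gives \eqref{curl}. Next, \eqref{momentum} and
$\del_k\Gamma^{-1}=-\eps^2\Gamma v\cdot\del_kv$ give
\[
\del_t(\chi\cdot\del_k\eta)=-\Gamma^{-1}\del_kh+\lambda v\cdot\del_kv
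=\del_k\Big(\frac{\Gamma|v|^2}{1+\Gamma}-\frac h\Gamma\Big).
\]
Since $\omega_{kl}=\del_l(\chi\cdot\del_k\eta)-\del_k(\chi\cdot\del_l\eta)$,
this proves \eqref{cauchy}.

For \eqref{coercive}, let $L_+$ and $L_-$ be the symmetric and antisymmetric
parts of $S^{1/2}LS^{-1/2}$. The trace is invariant under conjugation, so
$\tr(L^2)=|L_+|^2-|L_-|^2$. Write $R=R(V,L)$, and let $V_\perp$ be the projection
of $V$ on $v^\perp$. Then
\[
2L_-=S^{-1/2}\Sk(SL)S^{-1/2}
 =S^{-1/2}RS^{-1/2}+\eps^2\Gamma\Sk(v\otimes V_\perp).
\]
As $S\ge I$, $|\Sk(v\otimes V_\perp)|^2=2|v|^2|V_\perp|^2$, and $\eps|v|<1$, we
get $|L_-|^2\le\frac12|R|^2+\eps^2\Gamma^2|V_\perp|^2$. The positive symmetric
matrix $B$ acts on $v^\perp$ as the scalar
$\Gamma^{2+1/\alpha}(1+\eps^2h)\ge(1+\alpha)\eps^2\Gamma^2q$. Therefore
\begin{equation}\label{skew}
q|L_-|^2\le\tfrac12q|R|^2+\tfrac1{1+\alpha}BV\cdot V,
\end{equation}
and the left side of \eqref{coercive} is at least
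$\frac\alpha{1+\alpha}BV\cdot V+q|L_+|^2+\frac12q|R|^2$. By \eqref{skew} again,
this quantity also controls $q|L_-|^2$, and hence $|V|^2+w|L|^2$.
\end{proof}

\section{The free boundary problem}\label{sec3}

\subsection{Main result}

As in \cite{JLM}, we take $\Omega=\TT^2\times(0,1)$ and a weight satisfying
\begin{equation}\label{vacuum}
\underline C\,d\le w\le\overline C\,d,\qquad d:=\min(x_3,1-x_3).
\end{equation}
For a multi-index $a=(a_1,a_2,a_3)$ we always write $\beta=\alpha+a_3$. Let
$L^2_s$ and $H^{r,s}$ be the spaces with norms
\[
\|f\|_s^2=\int_\Omega w^s|f|^2\,dx,\qquad
\|f\|_{r,s}^2=\sum_{|a|\le r}\|\del^af\|_{s+a_3}^2,
\]
and set $X=H^{N,\alpha}$, $Z=H^{N,\alpha+1}$. The quantity $F_N[Dw]$ of
\cite{JLM} is $\|Dw\|_Z^2$. The energies of that paper, where $a$ is written
$(m,n)$, are
\begin{align*}
\Ecal^{(I)}_a&=\int_\Omega w^\beta B\,\del^av\cdot\del^av\,dx,&
\Ecal^{(II)}_a&=\int_\Omega w^\beta q\,|\dive_\eta\del^a\eta|^2dx,\\
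\Ecal^{(III)}_a&=\big\|(D_\eta\del^a\eta)S^{-1/2}\big\|_{\beta+1}^2,&
E^{(IV)}_N&=\|\Curl_\eta\chi\|_Z^2.
\end{align*}
Let $E_N^{(I)}$ and $E_N^{(III)}$ be the corresponding sums over $|a|\le N$, and
\[
E:=E_N^{(I)}+E_N^{(III)},\qquad E_N:=E+E_N^{(IV)}.
\]
Under \eqref{K}, $E_N^{(I)}$ is comparable to $\|v\|_X^2$ and $E_N^{(III)}$ to
$\|D\eta\|_Z^2$.

By a \emph{solution} we mean a solution of \eqref{system} with
$(v,D\eta)\in C([0,T];X\times Z)$, and with $J>0$ and $\eps|v|<1$ on
$[0,T]\times\overline\Omega$. This includes the smooth solutions considered in
\cite{JLM}. We put $\Gcal_a=0$ for $|a|<N$. For $|a|=N$ we put
\begin{equation}\label{defG}
\begin{gathered}
\Gcal_a=\int_\Omega w^\beta\Big(q\tr\big((D_\eta G)^2\big)
 -q(\dive_\eta G)^2+2Q\cdot G\Big)dx,\\
G:=\del^a\eta,\qquad Q:=(1+\alpha)P^k\del_k\del^aw.
\end{gathered}
\end{equation}

\begin{theorem}[A priori estimates]\label{main}
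Let $\alpha>0$, $N\ge2\alpha+9$, and $0\le\eps\le\eps_0$. Let $w$ satisfy
\eqref{vacuum} and $Dw\in Z$. Let $\eta$ be a solution on $[0,T]$ satisfying
\eqref{K} and $E_N(0)<\infty$. The following hold with a constant $C$ and a
smooth increasing function $\Fcal$ which depend only on
$\alpha,N,\eps_0,K,\underline C,\overline C$, and $\|Dw\|_Z$.

\smallskip\noindent
{\rm(a)} For $|a|\le N$,
\begin{equation}\label{est1}
\Big|\frac d{dt}\Big[\Ecal_a^{(I)}+\big(1+\tfrac1\alpha\big)\Ecal_a^{(II)}
 +\Gcal_a\Big]\Big|\le\Fcal(E),\qquad
|\Gcal_a|\le C\big(1+E_N^{(III)}\big).
\end{equation}
If $|a|=N$ and $a_3\ge1$, the first inequality also holds without $\Gcal_a$, with
right side $(1+\|\del^aDw\|_\beta)\Fcal(E)$.

\smallskip\noindent
{\rm(b)} For $0\le t\le T$,
\begin{align}
E(t)&\le C\big(1+E(0)\big)
 +\Fcal\big(E_N(0)\big)\int_0^t\Fcal\big(E(t')\big)\,dt',\label{est2}\\
E_N^{(IV)}(t)&\le\Fcal\Big(\sup_{[0,T]}E\Big)
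 \min\big\{E_N^{(IV)}(0),\,1+T^{-2}\big\}.\label{est3}
\end{align}

\noindent
{\rm(c)} For $|b|\le N/2$,
\begin{equation}\label{est4}
w^{b_3/2}\big(|\del^bD\eta|+|\del^bDv|\big)\le CE^{1/2}.
\end{equation}
Moreover, suppose that \eqref{K} is assumed only at $t=0$, with $K/2$ in place of
$K$. Then there is $T_*>0$, depending only on $E_N(0)$ and the parameters above,
such that \eqref{K} holds and
\[
E_N(t)\le\Fcal\big(E_N(0)\big)\qquad\text{for }0\le t\le\min(T,T_*).
\]
\end{theorem}

Part (b) gives the bounds (3.6) of \cite{JLM}, the energies on their right sides
being read as suprema in time. Part (c) justifies the a priori assumption (3.4)
of that paper and closes the estimates. Part (a) is its inequality (3.5), with
two changes.

First, for $a_1+a_2=N$ it is asserted in \cite{JLM} that the correction satisfies
\begin{equation}\label{false}
|\Gcal|\le\delta\,\Ecal^{(III)}_{N,0}+C_\delta\,\Ecal^{(III)}_{N-1,0}
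\qquad\text{for every }\delta>0,
\end{equation}
where the subscripts count tangential and normal derivatives. No such correction
exists. Second, for $|a|=N$ and $a_3\ge1$ the inequality without $\Gcal_a$ is
stated there with no reference to $\|\del^aDw\|_\beta$. By \eqref{wave} below,
this norm is finite whenever there is a solution smooth up to the boundary, so in
that case we recover the printed inequality with $\Fcal$ depending on $w$.
Dependence on $\|Dw\|_Z$ alone, however, is impossible. Both negative claims are
proved in Proposition~\ref{counter}.

The theorem rests on two lemmas.

\begin{lemma}[Energy estimates]\label{lemA}
Under the hypotheses of Theorem~\ref{main}, part {\rm(a)} and \eqref{est4} hold.
\end{lemma}

\begin{lemma}[Gradient and curl estimates]\label{lemB}
Under the hypotheses of Theorem~\ref{main}, part {\rm(b)} holds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
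Only the last assertion remains. Let $E_*=C(1+E(0))+2$, with $C\ge1$ as in
\eqref{est2}. Let $[0,T_1]\subset[0,T]$ be the largest interval on which
\eqref{K} and $E\le E_*$ hold. On it, the time derivatives of $D\eta$, $J$,
$\Gamma$, $B$ are bounded in terms of $E_*$, by Step~1 of Section~\ref{secA}.
If $T_1\le T_*$ and $T_*$ is small, then \eqref{K} holds strictly at $T_1$, and
\eqref{est2} gives $E(T_1)\le E_*-1$. Continuity then forces $T_1=T$. Hence
$T_1\ge\min(T,T_*)$, and \eqref{est3} on $[0,T_1]$ bounds $E_N^{(IV)}$.
\end{proof}

\subsection{Hardy inequality and weighted calculus}

We use Hardy's inequality \cite{KMP} in the form
\begin{equation}\label{hardy}
\|f\|_{s-1}\lesssim\|f\|_{s+1}+\|\del_3f\|_{s+1},\qquad s>0.
\end{equation}
It gives $H^{r,s}\subset H^{r-1,s-1}$ for $s>0$. In particular,
\[
X\subset Z\subset Y:=H^{N-1,\alpha}\subset Z':=H^{N-1,\alpha+1}.
\]
Since $Dw\in Z$, we have $w\in Z$, and \eqref{hardy} gives $w\in H^{N,\alpha-1}$.

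The symbol $O_s$ denotes a term whose $L^2_s$ norm is bounded by an increasing
function of the norms under consideration. For a solution, this means a bound
$\Fcal(E)$. Note that $wO_{s+2}=O_s$, and that an $O_s$ term is $O_{s'}$ for
$s'\ge s$.

\begin{lemma}[Chain rule]\label{chain}
Let $s>0$ and let $f\in H^{r,s}$ be vector-valued. Then
\begin{equation}\label{sup}
w^{b_3/2}|\del^bf|\lesssim\|f\|_{r,s}\qquad\text{for }|b|\le r-s-\tfrac52.
\end{equation}
If $r\ge2s+6$ and $\Phi$ is smooth near a compact set containing the range of
$f$, then
\begin{equation}\label{chainrule}
\del^a\Phi(f)=\Phi'(f)\,\del^af+O_{s+a_3}\qquad\text{for }1\le|a|\le r+1.
\end{equation}
In particular, $\Phi(f)\in H^{r,s}$, and $H^{r,s}$ is an algebra.
\end{lemma}

\begin{proof}
Increase $s$ to $r-|b|-\frac52$ and apply \eqref{hardy} repeatedly. This gives
$f\in H^{|b|+2,-1/2}$, so $g=\del^bf\in H^{2,n-1/2}$ with $n=b_3$. Let $|g|_j$ be
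the $H^j(\TT^2)$ norm at height $x_3$. The function
$\varphi(x_3)=d^n|g|_{3/2}^2$ satisfies
\[
|\varphi|+|\varphi'|\lesssim
|g|_2\big(d^n|g|_1+d^n|\del_3g|_1+nd^{n-1}|g|_1\big).
\]
Now $d^{n-1/2}|g|_2^2$ and $d^{n+1/2}|\del_3g|_1^2$ are integrable, and if
$n\ge1$ so is $d^{n-3/2}|g|_1^2$, by \eqref{hardy}. By Cauchy--Schwarz,
$\varphi\in W^{1,1}(0,1)\subset L^\infty$. Since
$H^{3/2}(\TT^2)\subset L^\infty$, we obtain \eqref{sup}.

Each term of the remainder in \eqref{chainrule} is a bounded function times a
product of at least two derivatives of $f$, whose multi-indices are nonzero and
add up to $a$. A factor of highest order has order at most $r$, and we estimate
it in weighted $L^2$. The others have order at most $(r+1)/2\le r-s-\frac52$, and
we estimate them by \eqref{sup}.
\end{proof}

Since $N\ge2\alpha+9$, the chain rule applies in $Z$, $Y$, and $Z'$. When
$|a|=r+1$, its main term is understood as a locally Lipschitz function times an
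element of $H^{-1}_{\rm loc}$.

\begin{lemma}[Commutator]\label{comm}
For $f\in Z$ and $|a|\le N$,
\begin{equation}\label{commutator}
\del^a(w\,\del_kf)=w\,\del_k\del^af+a_3\,\del_kw\,\del^af+O_\beta.
\end{equation}
In particular, $wDf\in Y$.
\end{lemma}

\begin{proof}
The bound \eqref{sup} applies to $f$ and $Dw$ up to order $(N+1)/2$. Consider a
Leibniz term $\del^bw\,\del^c\del_kf$ with $b+c=a$ and $b\ne0$.
\begin{itemize}
\item If $|b|>N/2$, then $|\del^c\del_kf|\lesssim w^{-(c_3+1)/2}$ and
$\del^bw=O_{\alpha-1+b_3}$.
\item If $|b|\le N/2$ and $b_3=0$, then $|\del^bw|\lesssim w$, because $w$
vanishes on $\del\Omega$ and $\del^b\del_3w$ is bounded. Also
$\del^c\del_kf=O_{\beta+2}$.
\item If $|b|\le N/2$ and $b_3\ge1$, then $|\del^bw|\lesssim w^{(1-b_3)/2}$. Also
$\del^c\del_kf=O_{\alpha+1+c_3}$, provided that $k\ne3$ (as $f\in Z$) or
$|b|\ge2$ (as $f\in Y$).
\end{itemize}
In each case the product is $O_\beta$. There remains $b=(0,0,1)$ with $k=3$,
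which gives the second term of \eqref{commutator}. For $k\ne3$ that term is
itself $O_\beta$, since $|\del_kw|\lesssim w$. Finally, if $|a|<N$, the whole
right side of \eqref{commutator} is $O_\beta$.
\end{proof}

\subsection{Proof of Lemma \ref{lemA}}\label{secA}

Write \eqref{system} as
\begin{equation}\label{expanded}
Bv_t+C^k\,w\del_kv+w\del_kP^k+(1+\alpha)\del_kw\,P^k=0.
\end{equation}
The coefficients are smooth in $\eps$, so all bounds below are uniform for
$0\le\eps\le\eps_0$.

\smallskip\noindent
\textbf{Step 1 -- lower order terms.}
The functions $w,Dw,v,D\eta$ lie in $Z$, hence so do $B^{-1},C^k,P^k$. By
Lemma~\ref{comm}, equation \eqref{expanded} gives $v_t\in Y$. Also $Dv\in Z'$,
since $v\in X$. All these norms are at most $\Fcal(E)$. Consequently,
\eqref{est4} is a case of \eqref{sup}.

If $f\in Z$, then $Df\in H^{N-1,\alpha+2}$ is bounded, by \eqref{sup}. So is
$v_t$. Thus every smooth function of $(w,v,D\eta)$ is Lipschitz in $(t,x)$, with
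constant $\Fcal(E)$. For $|a|<N$ we have $\del^av_t=O_\beta$ and
$\del^aDv=O_{\beta+1}$, whence
\begin{equation}\label{low}
\Big|\frac d{dt}\Ecal_a^{(I)}\Big|+\Big|\frac d{dt}\Ecal_a^{(II)}\Big|
+\Big|\frac d{dt}\Ecal_a^{(III)}\Big|\le\Fcal(E),\qquad |a|<N.
\end{equation}

\smallskip\noindent
\textbf{Step 2 -- the top order equation.}
Let $|a|=N$, with $G$ and $Q$ as in \eqref{defG}. By the definitions and
\eqref{hardy},
\begin{equation}\label{sizes}
G_t=O_\beta,\quad
\|DG\|_{\beta+1}^2+\|G\|_{\beta-1}^2\le CE_N^{(III)},\quad
\|Q\|_{\beta+1}\le C,\quad Q_t=O_{\beta+1}.
\end{equation}
This gives the bound on $\Gcal_a$ in \eqref{est1}.

Apply $\del^a$ to the first two terms of \eqref{expanded}, using the chain rule
in $Y$ with arguments $(w,v,D\eta,v_t,wDv)$. The terms $\del^aw$ and $\del^av$
are $O_\beta$. The coefficient of $\del^aD\eta=DG$ is bounded by $\Fcal(E)w$,
because $B$ depends on $D\eta$ only through $h$, and $C^k$ multiplies $w\del_kv$.
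Using also \eqref{commutator} with $f=v$, we get
\[
\del^a\big(Bv_t+C^kw\del_kv\big)=BG_{tt}+wC^k\del_kG_t+O_\beta.
\]
For the other two terms, \eqref{commutator} and the chain rule in $Y$ give
\[
\del^a\big(w\del_kP^k+(1+\alpha)\del_kw\,P^k\big)
=w\,\del_k\del^aP^k+(1+\beta)\,\del_kw\,\del^aP^k+Q+O_\beta.
\]
From $\del A=-A(D\del\eta)A$ and $\del J=J\dive_\eta\del\eta$ we find
$\del P^k=-M^{kl}\del_l\del\eta$, where
\[
(M^{kl})_{ji}=J^{-1/\alpha}\big(A^k_iA^l_j+\tfrac1\alpha A^k_jA^l_i\big),
\qquad (M^{kl})^T=M^{lk}.
\]
The chain rule in $Y$ and in $Z$, respectively, yields
\[
\del^aP^k=-M^{kl}\del_lG+O_\beta,\qquad
\del_k\del^aP^k=-M^{kl}\del_k\del_lG+O_{\beta+2}.
\]
Since $M$ is Lipschitz, we conclude that
\begin{equation}\label{wave}
\Lcal G:=BG_{tt}+wC^k\del_kG_t
 -w^{-\beta}\del_k\big(w^{1+\beta}M^{kl}\del_lG\big)=F-Q,\qquad F=O_\beta.
\end{equation}

\smallskip\noindent
\textbf{Step 3 -- the energy identity.}
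Multiplying \eqref{wave} by $2w^\beta G_t$ and using the symmetries of $B$,
$C^k$, $M$, we obtain
\begin{equation}\label{identity}
\begin{aligned}
&\frac d{dt}\int_\Omega w^\beta\Big(BG_t\cdot G_t
  +wM^{kl}\del_lG\cdot\del_kG+2Q\cdot G\Big)dx\\
&\quad=\int_\Omega w^\beta\Big(B_tG_t\cdot G_t+wM_t^{kl}\del_lG\cdot\del_kG
  +2Q_t\cdot G+2F\cdot G_t\Big)dx\\
&\qquad+\int_\Omega\del_k\big(w^{1+\beta}C^k\big)G_t\cdot G_t\,dx.
\end{aligned}
\end{equation}
By \eqref{sizes}, the right side is bounded by $\Fcal(E)$. Since
\[
wM^{kl}\del_lG\cdot\del_kG
 =q\tr\big((D_\eta G)^2\big)+\tfrac1\alpha q\,(\dive_\eta G)^2,
\]
the integral on the left is
$\Hcal_a:=\Ecal_a^{(I)}+(1+\frac1\alpha)\Ecal_a^{(II)}+\Gcal_a$. This proves
\eqref{est1}.

To justify \eqref{identity} at our regularity, let $G^\sigma$ be the
mollification of $G$ in time. Then $G_t^\sigma\in L^2_{\beta-1}$ and
$DG_t^\sigma\in L^2_{\beta+1}$, so a cutoff near $\del\Omega$ shows that
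integrating by parts against $G_t^\sigma$ produces no boundary term. Friedrichs'
lemma \cite{F} states that $mf^\sigma-(mf)^\sigma$ and its time derivative tend
to zero in $L^2$, locally in time, if $f\in L^2$ and $m$ is bounded and Lipschitz
in $t$. We apply it with $m=B,C^k,M$ and $f=G_t,wDG,DG$, in their weighted
spaces. This gives
\[
\Lcal G^\sigma=F^\sigma-Q^\sigma+z+w^{-\beta}\del_k(w^{1+\beta}z^k),
\]
where $z\to0$ in $L^2_{\rm loc}(L^2_\beta)$ and $z^k,z^k_t\to0$ in
$L^2_{\rm loc}(L^2_{\beta+1})$. Multiply by $2\theta(t)w^\beta G_t^\sigma$ with
$\theta\in C_c^\infty(0,T)$, integrate by parts in time in the terms containing
$z^k$ and $Q^\sigma$, and let $\sigma\to0$. We get \eqref{identity} in the sense
of distributions. As $\Hcal_a$ is continuous, it is Lipschitz on $[0,T]$.

Finally, let $a_3\ge1$. Write
$(M^{kl})_{ji}=(1+\frac1\alpha)J^{-1/\alpha}A^k_jA^l_i+(M_0^{kl})_{ji}$. Then
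$M_0^{kl}=-M_0^{lk}$, so
\[
w^{-\beta}\del_k\big(w^{1+\beta}M_0^{kl}\del_lG\big)
=w(\del_kM_0^{kl})\del_lG+(1+\beta)\sum_{k\ne l}\del_kw\,M_0^{kl}\del_lG
=O_\beta.
\]
Here we used that $|\del_kw|\lesssim w$ for $k\ne3$. We also used that, for
$l\ne3$, $\del_lG=O_\beta$, since it is a derivative of $\del_3\eta\in Z$ of
order $N$ with only $a_3-1$ normal derivatives. If $\|\del^aDw\|_\beta<\infty$,
we may therefore include both this term and $Q$ in $F$. Then \eqref{identity}
gives the last assertion of (a). \qed

\subsection{Proof of Lemma \ref{lemB}}

By \eqref{curl},
$\omega=\lambda(D\eta)^TR(v_t,D_\eta v)D\eta$ is a smooth function of
$(w,v,D\eta,v_t,Dv)\in Z'$. Hence $\|\omega\|_{Z'}\le\Fcal(E)$. For $|a|=N$ we
apply the chain rule in $Z'$. The first three arguments lie in $Z$ and contribute
$O_{\beta+1}$. The expression is linear in the last two, with coefficients that
are Lipschitz in time. Therefore
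\begin{equation}\label{ode}
\del_t\Xi_a=\del^a\omega+O_{\beta+1},\qquad
\Xi_a:=\lambda(D\eta)^TR(G_t,D_\eta G)\,D\eta.
\end{equation}
Note that $\|\Xi_a\|_{\beta+1}^2\le CE$.

Recall that $\omega$ is independent of $t$. Since $Z$ is an algebra,
\eqref{cauchy} gives
\[
\|\omega\|_Z^2\le\Fcal(E(0))\,E_N^{(IV)}(0),\qquad
E_N^{(IV)}(t)\le\Fcal(E(t))\,\|\omega\|_Z^2.
\]
Averaging \eqref{ode} over $[0,T]$ gives in addition
$\|\omega\|_Z\le(1+T^{-1})\Fcal(\sup E)$. This proves \eqref{est3}.

Now take $V=G_t$ and $L=D_\eta G$ in \eqref{coercive}, multiply by $w^\beta$, and
integrate. Bounding the term in $Q$ by \eqref{sizes}, we get
\[
C^{-1}\big(\Ecal_a^{(I)}+\Ecal_a^{(III)}\big)
\le\Hcal_a+C\|\Xi_a\|_{\beta+1}^2+CE^{1/2}.
\]
Sum over $a$ and absorb $E^{1/2}$ by Young's inequality. For a large constant
$C_1$, the quantity
\[
\widetilde E:=C_1+\sum_{|a|=N}\big(\Hcal_a+C_1\|\Xi_a\|_{\beta+1}^2\big)
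+\sum_{|a|<N}\big(\Ecal_a^{(I)}+\Ecal_a^{(III)}\big)
\]
is thus comparable to $1+E$. By \eqref{est1}, \eqref{low}, and \eqref{ode},
$|d\widetilde E/dt|\le(1+\|\omega\|_Z)\Fcal(E)$. Integration in time gives
\eqref{est2}. \qed

\section{Concluding observations}\label{sec4}

\subsection{Non-relativistic fluids and the correction term}

In \cite{JLM}, both \eqref{false} and the div--curl estimate use inequality (3.8)
of that paper,
\[
\|f\|_{\alpha-1}^2\le\delta\|\del_3f\|_{\alpha+1}^2+C_\delta\|f\|_{\alpha+1}^2.
\]
It fails for small $\delta$, as one sees by taking $f=\varphi(\kappa x_3)$ with
$0\ne\varphi\in C_c^\infty(1,2)$ and $\kappa\to\infty$. We now show that
\eqref{false} itself fails. The reason is that surface waves are free of
divergence and curl, and $\Gcal$ is their potential energy.

\begin{proposition}\label{counter}
Let $\eps=0$ and $\Ecal_a:=\Ecal_a^{(I)}+(1+\frac1\alpha)\Ecal_a^{(II)}$. In each
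case below there is a sequence of solutions, with uniform constants in \eqref{K}
and \eqref{vacuum} and with $\|Dw\|_Z$ and $\sup_tE_N$ bounded, which has the
stated property.
\begin{enumerate}
\item[(i)] For $a=(N,0,0)$, no functions $\Gcal(t)$ satisfy both \eqref{false}
and $\frac d{dt}(\Ecal_a+\Gcal)\le C$ with uniform constants $C$, $C_\delta$.
Here $w$ is fixed and smooth.
\item[(ii)] For $a=(0,0,N)$, one has $\frac d{dt}\Ecal_a(0)\to+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the existence theorem \cite[Theorem 2.2]{JM}. For $\eps=0$,
$N\ge2\alpha+9$, $\eta(0)=x$, $Dw\in X$, and $E_N(0)<\infty$, it provides a
unique solution on a time interval determined by bounds for $\|Dw\|_X$ and
$E_N(0)$. On this interval $E$ is bounded in terms of $E_N(0)$ and
$\|A-I\|_\infty\le1/8$. Take $\TT=\RR/2\pi\mathbb Z$ and a smooth weight
$w=w(x_3)$ equal to $x_3$ on $[0,\frac12]$. Let $\kappa\to\infty$ through the
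integers.

(i) Let $\zeta(x_3)$ be smooth, equal to $1$ near $0$, and zero for
$x_3\ge\frac12$. Set
\[
W=c_\kappa D\big(\zeta e^{-\kappa x_3}\cos\kappa x_1\big),\qquad\|W\|_\alpha=1,
\]
so that $\|D^jW\|_{\alpha+s}\lesssim\kappa^{j-s/2}$ for $s\ge0$. Let $v(0)$ have
mean zero in $x_1$ and solve $\del_1^Nv(0)=W$. It is a gradient and is bounded in
$X$. Hence $\omega=0$, and the solutions exist on a common interval with bounded
$E_N$. By uniqueness, $\eta-x$ is independent of $x_2$.

Let $\mu^2=(1+\alpha)\kappa$ and $\overline G=\mu^{-1}\sin(\mu t)W$, and restrict
to $0\le t\le\pi/\mu$. Near $x_3=0$ we have $\dive W=0$ and $DW^3=-\kappa W$.
Thus, if $M$ is frozen at $t=0$, then $\Lcal\overline G$ vanishes there and is
exponentially small elsewhere. Since $M$ is uniformly Lipschitz,
$\|\Lcal\overline G\|_\alpha\lesssim1+t\kappa/\mu\lesssim1$.

The difference $U=G-\overline G$ has zero data, and $Q=0$. By \eqref{identity}
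applied to $U$, its energy is $O(t)$. Moreover,
$\|\Curl_\eta U\|_{\alpha+1}=O(t)$. For $G$ this follows from \eqref{ode}, and
for $\overline G$ from the symmetry of $D\overline G$ and $A=I+O(t)$. So
\eqref{coercive} gives $\|U_t\|_\alpha^2+\|DU\|_{\alpha+1}^2=O(t)$. It follows
that
\[
\Ecal_a=\cos^2(\mu t)+o(1),\qquad\Ecal^{(III)}_{N,0}=O(1).
\]
Also $\Ecal^{(III)}_{N-1,0}=O(t^2)$, since $Dv$ is bounded in $Z'$. Hence
\eqref{false} would force $\Gcal=o(1)$. But then $\Ecal_a+\Gcal$ increases by
$1+o(1)$ on $[\pi/(2\mu),\pi/\mu]$, whose length tends to zero.

(ii) Let $\varphi_\kappa=\kappa^{(\alpha-N)/2}\varphi(\kappa x_3)$, with
$\varphi$ as above. Then $\|D\varphi_\kappa\|_Z\lesssim1$, while
$\|D\varphi_\kappa\|_X^2$ and $\|\del^aD\varphi_\kappa\|_\beta^2$ are comparable
to $\kappa$. Take the weight $w_\kappa=w+\varphi_\kappa$ and
$v(0)=-\kappa^{-1/2}D\varphi_\kappa$. Apply the existence theorem with $N+1$
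derivatives, and shorten the time interval so that $E_N\le2E_N(0)$. At $t=0$ we
have $G=0$ and $v_t=-(1+\alpha)Dw_\kappa$. Therefore
\[
\frac d{dt}\Ecal_a(0)
=2(1+\alpha)\kappa^{-1/2}\|\del^aD\varphi_\kappa\|_\beta^2\to+\infty.\qedhere
\]
\end{proof}

\subsection{The non-relativistic limit}

The constants and the time $T_*$ in Theorem~\ref{main} are uniform for
$0\le\eps\le\eps_0$. A family of solutions with uniformly bounded and
non-degenerate data therefore remains bounded in $X\times Z$ as $\eps\to0$, up to
time $T_*$ and for as long as the solutions exist. As in \cite{JLM}, the result is
an a priori estimate; for an existence theory with $\eps>0$ we refer to
\cite{DIT}.

\end{document}
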